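\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\title{THE DOUBLING INDEX AND THE DISTRIBUTION OF VALUES OF ANALYTIC
FUNCTIONS ON CONVEX SETS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that in Brudnyi's dimension-free distribution inequalities for
analytic functions the Chebyshev degree can be replaced by the doubling index
of the function times an explicit spectral characteristic of the log-concave
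measure. This characteristic has the best possible order for every measure,
and it equals 1 if the covariance matrix is scalar. Estimates of this kind
were obtained by Nazarov, Sodin and Volberg for Euclidean balls and for bodies
with curvature bounded from below. We also improve the dependence of their
exponent on the distance $\eps$ to the boundary of the domain from
$\eps^{-3}$ to $\eps^{-1}\log(e/\eps)$.
\end{abstract}

\section{Introduction.}

{\bf 1.1.} We begin with the inequalities to be improved. Write $B_c(0,r)$ for
the open Euclidean ball of radius $r$ in $\CC^n$ and ${\cal O}_r$ for the
space of functions holomorphic in it. Throughout, $1<r\le2$ (a larger radius
can be replaced by 2) and
$$
\eps:=r-1 .
$$
The letters $c,C$ stand for positive absolute constants, which may change from
line to line.

A Borel function $v$ with values in $[-\infty,\infty)$ is said to have {\em
property $(R_d)$} on a real segment $S$ if
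\begin{equation}\label{remez}
\sup_I v\le\sup_\omega v+d\log\frac{4|I|}{|\omega|}
\end{equation}
for all segments $I\subset S$ and all measurable $\omega\subset I$ of positive
length. The {\em Chebyshev degree} $d_f(r)$ of $f\in{\cal O}_r$ is the least
$d$ such that $\log|f|$ has property $(R_d)$ on every segment in $B_c(0,1)$.
It is finite by [Br1, Th.~1.1].

Let $V\subset B_c(0,1)$ be a compact convex body in a $k$-dimensional real
affine subspace of $\CC^n$, $k\ge1$, and let $\mu$ be a probability measure on
$V$ with a log-concave density. We consider nonconstant functions
$f\in{\cal O}_r$ which do not vanish identically on $V$, and put
$$
f_V:=\exp\int_V\log|f|\,d\mu .
$$

\begin{Th}[{[Br2, Th.~1.2]}]\label{old}
With $d=d_f(r)$,
\begin{align*}
\mu\{|f|>\alpha f_V\}&\le C\exp(-c\alpha^{1/d}),&&\alpha>0,\\
\mu\{|f|\le\alpha f_V\}&\le C(C\alpha)^{1/d}|\log\alpha|^{1/2},&&0<\alpha\le e^{-1}.
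\end{align*}
\end{Th}

The Chebyshev degree records the behavior of $f$ on the worst segment. We
shall use instead the {\em doubling index}
$$
N_f(r):=\log\frac{\sup_{B_c(0,r)}|f|}{\sup_{B_c(0,1/2)}|f|} ,
$$
which can be much smaller. For instance, $f(z)=z_2+(z_1/r)^m$ has
$N_f(r)\le\log6$, whereas its restriction to the $z_1$-axis shows that
$d_f(r)\ge m$.

Let $b$ be the barycenter of $\mu$, and let $\lambda\le\Lambda$ be the least
and the largest eigenvalues of the Hermitian covariance form
$$
\zeta\mapsto\int_V|\langle z-b,\zeta\rangle|^2\,d\mu(z),\qquad\zeta\in\CC^n .
$$
For $V\subset\RR^n$ these are eigenvalues of the usual covariance matrix. The
trace of the form is at most 1, so that $\Lambda\le1$ and $n\lambda\le1$. Set
$$
\kappa(\mu):=\frac{\log(e/\lambda)}{\log(e/\Lambda)}\ \ge1 .
$$
Thus $\kappa(\mu)=1$ for the uniform measure on any ball, cube or regular
simplex in $\RR^n$, whatever its size and position. We have
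$\kappa(\mu)=\infty$ only if $V$ lies in a complex hyperplane. In that case
the theorem below is best applied inside the complex affine hull of $V$.

\begin{Th}\label{main}
There are absolute constants $A,c,C>0$ with the following property. For $f$,
$V$ and $\mu$ as above, let
\begin{equation}\label{defD}
D:=\min\Big\{d_f(r),\ \frac{A}{\eps}\log\frac e\eps\cdot\kappa(\mu)\,N_f(r)\Big\}.
\end{equation}
Then for all $\alpha>0$
\begin{equation}\label{distr}
\begin{array}{ll}
(1)&\mu\{x\in V:\ |f(x)|>\alpha f_V\}\le C\exp(-c\alpha^{1/D}),\\[2mm]
(2)&\mu\{x\in V:\ |f(x)|\le\alpha f_V\}\le C\alpha^{1/D}.
\end{array}
\end{equation}
\end{Th}

\begin{Cor}\label{c1}
In the setting of Theorem \ref{main}, for $p>0$ and $0<q<1/D$,
$$
\Big(\int_V|f|^p\,d\mu\Big)^{1/p}\le\big(C(1+pD)\big)^Df_V,\qquad
\int_V|f|^{-q}\,d\mu\le\frac{C}{1-qD}\,f_V^{-q}.
$$
\end{Cor}

\begin{Cor}\label{c2}
In the same setting,
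$$
\osc_\mu(f):=\int_V\big|\log|f|-\log f_V\big|\,d\mu\le CD .
$$
\end{Cor}

Corollary \ref{c2} is a formal consequence of (\ref{distr}). Therefore the
next result shows that neither of the factors in front of $N_f(r)$ in
(\ref{defD}) can be reduced.

\begin{Th}\label{sharp}
{\rm(a)} For every $\mu$ with $\lambda>0$ there is a polynomial $f$ such that
$N_f(2)\le3$ and $\osc_\mu(f)\ge c\,\kappa(\mu)$.

{\rm(b)} For every $\eps\le1/100$ there are a rectangle in $\RR^2$, whose
uniform measure $\mu$ has $\kappa(\mu)\le4$, and a function $f\in{\cal O}_r$
such that $N_f(r)\le5$ and $\osc_\mu(f)\ge c\,\eps^{-1}\log(e/\eps)$.
\end{Th}

In particular, for {\em each} log-concave measure $\mu$ with $\lambda>0$,
$$
c\,\kappa(\mu)\le\sup_{f}\frac{\osc_\mu(f)}{N_f(r)}
\le\frac C\eps\log\frac e\eps\cdot\kappa(\mu).
$$

With $D=d_f(r)$, inequalities (\ref{distr}) are known. The logarithm in
Theorem \ref{old} is removed by the geometric lemma of Nazarov, Sodin and
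Volberg [NSV1]; see also Carbery and Wright [CW] for polynomials, and Bobkov
and Nazarov [BN] and Fradelizi [F] for sharp versions with $s$-concave
measures. What is new in Theorem \ref{main} is the second term in
(\ref{defD}).

The closest earlier result is in [NSV2]. There such inequalities are proved
for the uniform measure on a real Euclidean ball, with an exponent of order
$\eps^{-3}\log(\sup|f|/|f(0)|)$. The authors note that their proof covers
bodies with curvatures bounded from below. They suggest that this restriction
can probably be relaxed, and show by an example of thin rectangles that it
cannot be dropped. Since $N_f(r)\le\log(\sup|f|/|f(0)|)$ and $\kappa$ is
bounded on their class of bodies (Section 5), Theorem \ref{main} contains
their result up to absolute constants, with a better dependence on $\eps$. By
Theorem \ref{sharp}, boundedness of $\kappa$ is the exact condition for a
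uniform estimate in terms of the doubling index.

\medskip
{\bf 1.2.} The localization arguments of [Br2] and [NSV1] require
(\ref{remez}) on all segments. We combine Klartag's needle decomposition [K]
with the isoperimetric bound of Lee and Vempala [LV] to show that short
segments suffice.

\begin{Th}\label{basic}
Let $u:V\to[-\infty,\infty)$ be a Borel function with a finite $\mu$-median
$M$, and let $d>0$, $0<\ell\le\infty$. Suppose that $u$ has property $(R_d)$
on every segment $S\subset V$ such that $|S|\le\ell$ and $\sup_Su\ge M$. Then
for $t\ge0$
\begin{align*}
\mu\{u>M+dt\}&\le C\exp(-ce^t)+C\exp(-c\ell\Lambda^{-1/4}),\\
\mu\{u<M-dt\}&\le Ce^{-t}+C\exp(-c\ell\Lambda^{-1/4}).
\end{align*}
\end{Th}

Theorem \ref{main} is derived from this as follows. For fixed $r$, the median
of $\log|f|$ lies below its supremum by at most a multiple of
$N_f(r)\log(e/\lambda)$. On segments of length $\Lambda^{1/8}$, Jensen's
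formula divides this quantity by a multiple of $\log(e/\Lambda)$. In high
dimensions both logarithms may be large, but only their ratio remains.

The observation that concentration forces most of Klartag's needles to be
short comes from his proof of a theorem of E.~Milman [K, \S5.1]. The recently
announced proof of the Kannan--Lov\'asz--Simonovits conjecture (see [BKL]) is
not needed here, because any fixed positive power of $\Lambda$ in Theorem
\ref{basic} would serve.

\section{Proof of Theorem \ref{basic}.}

{\bf 2.1.} We first state the two results on which the proof rests.

\begin{Th}[{[K, Theorems 1.4 and 1.5]}]\label{needles}
Let $\mu'$ be a probability measure with a smooth positive log-concave density
on a bounded open convex set $\Omega\subset\RR^k$, and let $F\subset\Omega$ be
a Borel set with $0<\mu'(F)<1$. Then there are a $1$-Lipschitz function $g$ on
$\Omega$ and a representation $\mu'=\int\mu_I\,d\pi(I)$, where $\pi$ is a
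probability measure on a family of open intervals $I\subset\Omega$, such that
for $\pi$-almost every $I$:

{\rm(i)} $\mu_I$ is a probability measure on $I$ with a log-concave density;

{\rm(ii)} $\mu_I(F)=\mu'(F)$;

{\rm(iii)} $|g(x)-g(y)|=|x-y|$ for all $x,y\in I$.
\end{Th}

This is Klartag's theorem for the function ${\bf1}_F-\mu'(F)$, with the
needles normalized. Since this function vanishes nowhere, nondegenerate
needles carry all the mass. For $k=1$ the statement is trivial.

\begin{Th}[{[LV], [GM1]}]\label{conc}
If $\mu'$ is a log-concave probability measure on $\RR^k$ with covariance
matrix $\Sigma$ and $g$ is $1$-Lipschitz, then
$$
\mu'\Big\{\Big|g-\int g\,d\mu'\Big|>s\Big\}\le
C\exp\big(-cs\,(\tr\Sigma^2)^{-1/4}\big),\qquad s>0 .
$$
\end{Th}

Indeed, Lee and Vempala bound the reciprocal Cheeger constant of $\mu'$ by
$C(\tr\Sigma^2)^{1/4}$, and exponential concentration then follows from the
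theorem of Gromov and Milman.

We shall use (\ref{remez}) also in the following form: if $v$ has property
$(R_d)$ on $I$ and $\sup_Iv\ge M$, then
\begin{equation}\label{sub}
|\{x\in I:\ v(x)<M-dt\}|\le4e^{-t}|I| .
\end{equation}
The next lemma is of a standard type (cf.\ [NSV1]).

\begin{Lm}\label{oned}
Let $\nu$ be a probability measure with a log-concave density on a segment
$S$, and let $v$ have property $(R_d)$ on $S$. If $\nu\{v\ge M\}\ge1/5$ and
$\nu\{v\le M\}\ge1/5$, then for $t\ge0$
$$
\nu\{v>M+dt\}\le C\exp(-ce^t),\qquad\nu\{v<M-dt\}\le Ce^{-t}.
$$
\end{Lm}

{\bf Proof.} After an affine change of variable, the density $q$ satisfies
$q(0)=\max q=1$. If $q(x)=e^{-a}$, log-concavity gives
$1\ge|x|\int_0^1e^{-ay}dy\ge|x|/(1+a)$. Hence $q(x)\le e^{1-|x|}$.

Put $I_s=S\cap[-s,s]$. Then $\nu(S\setminus I_s)\le2e^{1-s}$, which is less
than $1/10$ for $s=5$. So $\omega=I_5\cap\{v\le M\}$ has
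$|\omega|\ge\nu(\omega)\ge1/10$, and (\ref{remez}) yields
$$
\sup_{I_s}v\le M+d\log(80s),\qquad s\ge5 .
$$
Taking $s=e^t/80$ we get the first inequality for $e^t\ge400$. For smaller $t$
it holds once $C$ is large.

Likewise, $I_5$ contains a point at which $v\ge M$. By (\ref{sub}), the set
$E=\{v<M-dt\}$ satisfies $|E\cap I_s|\le8se^{-t}$ for $s\ge5$. Therefore
$$
\nu(E)\le|E\cap I_5|+\sum_{j\ge5}e^{1-j}|E\cap I_{j+1}|\le Ce^{-t}.\qquad\Box
$$

\medskip
{\bf 2.2. Proof of Theorem \ref{basic}.} Identify the affine hull of $V$
isometrically with $\RR^k$. The real covariance matrix $\Sigma$ of $\mu$ has
norm at most $\Lambda$ and trace at most 1, whence $\tr\Sigma^2\le\Lambda$. As
$\mu$ has no atoms, there is a Borel set $F$ with
$$
\{u>M\}\subset F\subset\{u\ge M\},\qquad\mu(F)=1/2 .
$$

Let $\Omega$ be the interior of $V$. Convolve the density of $\mu$ with a
Gaussian, restrict to $\Omega$ and normalize. This gives measures $\mu'$ with
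smooth positive log-concave densities on $\Omega$, which tend to $\mu$ in
total variation as the Gaussian concentrates. It is enough to estimate the
$\mu'$-measures of the two sets in the theorem, assuming that
$2/5\le\mu'(F)\le3/5$ and that the covariance matrix $\Sigma'$ of $\mu'$ has
$\tr\Sigma'^2\le2\Lambda$.

Apply Theorem \ref{needles} to $\mu'$ and $F\cap\Omega$, and set
$$
W=\Big\{x\in\Omega:\ \Big|g(x)-\int g\,d\mu'\Big|\le\ell/2\Big\},\qquad
\eta=\mu'(\Omega\setminus W).
$$
By Theorem \ref{conc}, $\eta\le C\exp(-c\ell\Lambda^{-1/4})$. Call a needle
$I$ {\em good} if $\mu_I(W)\ge4/5$. By Markov's inequality, the remaining
needles have $\pi$-measure at most $5\eta$.

Let $I$ be good. By (iii), $I\cap W$ is an interval of length at most $\ell$.
Let $S\subset V$ be its closure and $\nu_I$ the normalized restriction of
$\mu_I$ to it. By (ii), both $F$ and its complement have $\nu_I$-measure at
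least $2/5-1/5=1/5$. In particular $\sup_Su\ge M$, so $u$ has property $(R_d)$
on $S$, and Lemma \ref{oned} applies to $\nu_I$ and $u$. Finally, for every
Borel set $E$,
$$
\mu'(E)\le\eta+\int\mu_I(E\cap W)\,d\pi(I)\le6\eta+\sup_{I\ {\rm good}}\nu_I(E).
$$
Taking $E=\{u>M+dt\}$ and $E=\{u<M-dt\}$ finishes the proof.\qquad$\Box$

\section{Proof of Theorem \ref{main} and Corollaries.}

{\bf 3.1.} We need two lemmas. The first is a Cartan-type estimate (cf.\
[NSV2, Lemma B]) in which we keep track of the gain on short segments. The
facts from potential theory used in this section can be found in [R].

\begin{Lm}\label{short}
Let $v\le0$ be subharmonic in the unit disk, $v(0)\ge-H$ with $H>0$, and
$0<\delta\le1/4$. Then $v$ has property $(R_d)$ on $[-\delta,\delta]$ with
$d=12H/\log(1/\delta)$.
\end{Lm}

{\bf Proof.} Put $a=H/\log(1/\delta)$ and $\rho=\sqrt\delta$. By the Riesz
representation,
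$$
-v(z)=P(z)+\int G(z,\zeta)\,d\sigma(\zeta),\qquad
G(z,\zeta)=\log\Big|\frac{1-\bar\zeta z}{z-\zeta}\Big| ,
$$
where $P\ge0$ is harmonic and $\sigma\ge0$. Let $\sigma_0$ be the restriction
of $\sigma$ to $\{|\zeta|\le\rho\}$. Setting $z=0$, we see that its mass is at
most $H/\log(1/\rho)=2a$. Write $v=p-w_1-w_2$, where
$$
p(z)=\int\log|z-\zeta|\,d\sigma_0,\quad
w_1(z)=P(z)+\int_{|\zeta|>\rho}G(z,\zeta)\,d\sigma,\quad
w_2(z)=\int\log|1-\bar\zeta z|\,d\sigma_0 .
$$
The function $w_1$ is nonnegative and harmonic for $|z|<\rho$, and
$w_1(0)\le H$. For $|z|\le\delta$, Harnack's inequality gives
$$
|w_1(z)-w_1(0)|\le\frac{2\rho}{1-\rho}H\le4\sqrt\delta\,H\le3a,
$$
because $\sqrt\delta\log(1/\delta)\le2/e$. Also $|w_2(z)|\le2a\log(8/7)\le a$.
Thus the oscillation of $v-p$ on $[-\delta,\delta]$ is at most $8a$.

Now let $\omega\subset I\subset[-\delta,\delta]$ and $y\in I$. For $x\in I$ we
have $|y-\zeta|/|x-\zeta|\le1+|I|/|x-{\rm Re}\,\zeta|$. By rearrangement,
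$$
\frac1{|\omega|}\int_\omega\log\frac{|y-\zeta|}{|x-\zeta|}\,dx\le
\frac2{|\omega|}\int_0^{|\omega|/2}\log\frac{2|I|}{x}\,dx
=1+\log\frac{4|I|}{|\omega|}.
$$
Integrating against $\sigma_0$ and adding the oscillation of $v-p$, we obtain
$$
v(y)\le\sup_\omega v+10a+2a\log\frac{4|I|}{|\omega|}
\le\sup_\omega v+12a\log\frac{4|I|}{|\omega|}.\qquad\Box
$$

A random vector is {\em isotropic} if it has mean zero and identity
covariance. Recall that an isotropic log-concave random variable has density
at most 1 and is positive with probability at least $1/e$ [LoV, Lemmas 5.4
and 5.5]. The second lemma is a version of [LoV, Th.~5.14].

\begin{Lm}\label{ball}
If $p$ is the density of an isotropic log-concave vector $X$ in $\RR^k$, then
$p(y)\ge e^{-10k}\sup p$ for $|y|\le1/3$.
\end{Lm}

{\bf Proof.} Let $m=\sup p$. Integrating
$\sqrt{p(x)p(x_0)}\le p((x+x_0)/2)$ in $x$ and taking the supremum over $x_0$
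gives $\int\sqrt{mp}\le2^k$. So the complement of the convex set
$F=\{p\ge e^{-10k}m\}$ has probability at most $(2e^{-5})^k<0.02$. If
$y\notin F$, separating $y$ from $F$ gives a unit vector $\theta$ with
$\PP\{\langle X,\theta\rangle>|y|\}<0.02$. This probability is at least
$1/e-|y|$, so $|y|>1/3$.\qquad$\Box$

\medskip
{\bf 3.2.} The following estimate locates the median and controls very small
values. It is here that $\lambda$ enters.

\begin{Prop}\label{global}
Let $u\le0$ be plurisubharmonic in $B_c(0,r)$ with
$\sup_{B_c(0,1/2)}u=-N$, $0<N<\infty$. Suppose that $\lambda>0$, and put
$K=N/\eps$, $L=\log\frac{e}{\eps\lambda}$. Then
$$
\mu\{u<-2400Kt\}\le e^{-t}\qquad\mbox{for all }t\ge L .
$$
\end{Prop}

{\bf Proof.} {\em Step 1: complex balls.} We claim that for $x\in V$ and
$0<s\le\eps$
\begin{equation}\label{step1}
\max_{|z-x|\le s}u(z)\ge-5K\log(4/s).
\end{equation}
Choose $a$ with $|a|\le1/2$ and $u(a)\ge-N$. A complex line through $x$ and
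$a$ meets $B_c(0,r)$ in a disk of radius at most 2. Identify this disk
affinely with the unit disk. Then $x$ and $a$ become points $x'$ and $a'$ with
$|x'|\le1/r$ and $|a'|\le1/2$. Let $\phi(\zeta)=(\zeta+x')/(1+\bar x'\zeta)$
and $m(\rho)=\max_{|\zeta|\le\rho}u(\phi(\zeta))$. We have
$$
|\phi^{-1}(a')|\le\rho_0:=\frac{1/2+1/r}{1+1/(2r)}=1-\frac{\eps}{2r+1}
\in\Big[\frac45,\,1-\frac\eps5\Big],
$$
so $m(\rho_0)\ge-N$. The function $m$ is nonpositive and convex in $\log\rho$.
Hence, for $\rho\le\rho_0$,
$$
m(\rho)\ge m(\rho_0)\frac{\log\rho}{\log\rho_0}\ge-5K\log(1/\rho).
$$
Since $|\phi(\zeta)-x'|\le2|\zeta|$, the choice $\rho=s/4$ gives
(\ref{step1}).

{\em Step 2: real ellipsoids.} Represent $\mu$ as the law of $b+TX$, where $X$
is an isotropic log-concave vector in $\RR^k$ and $T$ is a complex
$n\times k$ matrix. Then $TT^*$ is the Hermitian covariance matrix of $\mu$.
So $T:\CC^k\to\CC^n$ has norm at most 1, and the image of the closed unit ball
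contains the closed ball of radius $\sqrt\lambda$.

Fix $t\ge L$. Thus $t\ge1$ and $e^{-t}\le\eps\lambda/e$. Put
$$
\tau=e^{-5t},\qquad s=\tau/3,\qquad B=\{y\in\RR^k:\ |y|\le s\}.
$$
For $x\in V$, the function $U(w)=u(x+Tw)$ is nonpositive and plurisubharmonic
in $\{w\in\CC^k:|w|<\eps\}$. By (\ref{step1}) with radius $s\sqrt\lambda/3$,
there is $w=\xi+i\eta$ with $\xi,\eta\in\RR^k$ and $|w|\le s/3$ such that
$$
U(w)\ge-5K\log\frac{36e^{5t}}{\sqrt\lambda}\ge-50Kt .
$$
Consider $\zeta\mapsto U(\xi+\zeta\eta)$ in the half-disk $|\zeta|<2$,
${\rm Im}\,\zeta>0$. The harmonic measure of the diameter at $\zeta=i$ equals
$1-\frac4\pi\arctan\frac12>\frac13$, and $\xi+\zeta\eta\in B$ for $\zeta$ on
the diameter. By the two-constants theorem there is $y_0\in B$ with
$U(y_0)\ge-150Kt$.

{\em Step 3: rays.} We use the ray argument of Yu.~Brudnyi and Ganzburg [BG].
For a unit vector $\theta\in\RR^k$, let $I_\theta$ be the part in $B$ of the
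ray from $y_0$ in direction $\theta$. Apply Lemma \ref{short} to
$\zeta\mapsto U(y_0+\frac\eps2\zeta\theta)$ with $H=150Kt$ and
$\delta=e^{-4t}$. Since $4s/\eps\le\delta$, we find that $U$ has property
$(R_{450K})$ on $I_\theta$. Let $E=\{y\in B:U(y)<-2400Kt\}$. As
$2400Kt=150Kt+450K\cdot5t$, inequality (\ref{sub}) gives
$|E\cap I_\theta|\le4\tau|I_\theta|$. In polar coordinates centered at $y_0$,
\begin{equation}\label{step3}
\vol E\le\int|I_\theta|^{k-1}|E\cap I_\theta|\,d\theta
\le4\tau\int|I_\theta|^k\,d\theta=4k\tau\vol B .
\end{equation}
This holds for every $x\in V$.

{\em Step 4: averaging.} Let $p$ be the density of $X$. For $|y|\le1/3$ and
$\xi\in\RR^k$, log-concavity and Lemma \ref{ball} give
$p((1-\tau)\xi+\tau y)\ge e^{-10k\tau}p(\xi)$. By a change of variables, every
Borel set $G\subset\RR^k$ satisfies
$$
\PP\{X\in G\}\ge(1-\tau)^ke^{-10k\tau}\,\PP\{(1-\tau)X+\tau y\in G\}
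\ge\PP\{(1-\tau)X+\tau y\in G\}-11k\tau .
$$
Let $G$ be the set of $\xi$ for which $b+T\xi\in B_c(0,r)$ and
$u(b+T\xi)\ge-2400Kt$, and average over $y$ uniformly distributed in
$\{|y|\le1/3\}$. Then $\tau y$ is uniform in $B$, and $x=b+(1-\tau)TX$ belongs
to $V$ by convexity. By (\ref{step3}), the average of the last probability is
at least $1-4k\tau$. Since $k\le2n\le2/\lambda$, we conclude that
$$
\PP\{X\notin G\}\le15k\tau\le30\lambda^{-1}e^{-5t}\le30e^{-4}e^{-t}\le e^{-t}.
\qquad\Box
$$

\medskip
{\bf 3.3. Proof of Theorem \ref{main}.} Let $u=\log|f|$ and let $M$ be a
median of $u$. It is finite because $f$ vanishes only on a null subset of $V$.
We first show that for $t\ge0$
\begin{equation}\label{med}
\mu\{u>M+Dt\}\le C\exp(-ce^t),\qquad\mu\{u<M-Dt\}\le Ce^{-t}.
\end{equation}
These inequalities persist when $D$ is increased, so the two terms in
(\ref{defD}) can be treated separately. For the term $d_f(r)$ they are Theorem
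\ref{basic} with $\ell=\infty$.

For the second term we may assume that $\lambda>0$, that $N=N_f(r)<\infty$,
and that $\sup_{B_c(0,r)}u=0$. By the maximum principle $N>0$. With $K,L$ as
in Proposition \ref{global}, put $H=2400KL$. Since $e^{-L}<1/2$, the
proposition shows that
$$
-H\le M\le0 .
$$
Define
$$
\beta=\begin{cases}\frac1{16}\log(1/\Lambda)&\mbox{if }\Lambda\le(\eps/4)^{16},\\
1&\mbox{otherwise,}\end{cases}
\qquad D_0=\frac{12H}{\beta}.
$$
In both cases $1\le\beta\le L$, and
$L=\kappa(\mu)\log(e/\Lambda)+\log(1/\eps)$. In the first case
$\beta\ge\log(4/\eps)$ and $\log(e/\Lambda)\le17\beta$, so
\begin{equation}\label{nolog}
L/\beta\le18\kappa(\mu).
\end{equation}
In the second case $\log(e/\Lambda)\le24\log(e/\eps)$, so
$L/\beta\le25\kappa(\mu)\log(e/\eps)$. Thus $D_0$ does not exceed the second
term in (\ref{defD}) with $A=10^6$, and it suffices to prove (\ref{med}) for
$D_0$.

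First let $t\ge\beta$. Then $M+D_0t\ge0$, so the first set in (\ref{med}) is
empty. Moreover, $M-D_0t\le-2400Kt'$ with $t'=Lt/\beta\ge\max\{L,t\}$. By
Proposition \ref{global}, the second set has measure at most $e^{-t}$.

Now let $t<\beta$. If $\beta=1$, then (\ref{med}) holds once $C$ is large. So
assume that $\Lambda\le(\eps/4)^{16}$, and put
$$
\ell=\Lambda^{1/8}=e^{-2\beta},\qquad\delta=e^{-\beta}\le\eps/4 .
$$
Let $S\subset V$ be a segment with unit direction vector $\theta$, such that
$|S|\le\ell$ and $\sup_Su\ge M$. Let $x$ be a maximum point of $u$ on $S$. The
function $v(\zeta)=u(x+\eps\zeta\theta)$ is nonpositive and subharmonic in the
unit disk, and $v(0)\ge-H$. Since $\ell/\eps\le\delta$, the segment $S$
corresponds to a part of $[-\delta,\delta]$. By Lemma \ref{short}, $u$ has
property $(R_{D_0})$ on $S$. Hence Theorem \ref{basic} applies with $d=D_0$.
As $\ell\Lambda^{-1/4}=e^{2\beta}\ge e^t$, its error term is at most
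$C\exp(-ce^t)$, which in turn is at most a constant multiple of $e^{-t}$. This
proves (\ref{med}).

Integration of (\ref{med}) gives $|\log f_V-M|\le\int|u-M|\,d\mu\le C_1D$ with
an absolute constant $C_1$. For $t\ge C_1+1$ we therefore have
\begin{align*}
\{|f|>e^{Dt}f_V\}&\subset\{u>M+D(t-C_1)\},\\
\{|f|\le e^{-Dt}f_V\}&\subset\{u<M-D(t-C_1-1)\}.
\end{align*}
This yields (1) for $\alpha^{1/D}\ge e^{C_1+1}$ and (2) for
$\alpha^{1/D}\le e^{-C_1-1}$. For the other values of $\alpha$ the right-hand
sides in (\ref{distr}) are at least 1 if $C$ is large enough.\qquad$\Box$

\medskip
{\bf Proofs of Corollaries.} Put $g=(|f|/f_V)^{1/D}$. By (\ref{distr}),
$\mu\{g>a\}\le Ce^{-ca}$ and $\mu\{g\le a\}\le Ca$ for all $a>0$. Integrating,
we get $\|g\|_{L^s(\mu)}\le Cs$ for $s\ge1$, and hence
$\|g\|_{L^s(\mu)}\le C(1+s)$ for all $s>0$. We also get
$\int g^{-s}d\mu\le C/(1-s)$ for $0<s<1$, and $\int|\log g|\,d\mu\le C$. The
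first two bounds, with $s=pD$ and $s=qD$, give Corollary \ref{c1}. The last
one is Corollary \ref{c2}.\qquad$\Box$

\section{Proof of Theorem \ref{sharp}.}

We use an elementary remark. If $|f|\le a$ on one set and $|f|\ge ae^\Delta$
on another, where $a,\Delta>0$ and both sets have measure at least $\eta$,
then $\osc_\mu(f)\ge\eta\Delta$.

\medskip
{\bf(a)} The construction is a quantitative form of the thin rectangle example
of [NSV2, \S4]. Let $\zeta_1,\zeta_2$ be unit eigenvectors of the covariance
form for $\Lambda$ and $\lambda$, and let
$l_j(z)=\langle z-b,\zeta_j\rangle$. There is an absolute constant
$c_0\in(0,1/2]$ such that
\begin{equation}\label{lin}
\mu\{|l_1|\ge\sqrt\Lambda/6\}\ge1/2,\qquad
\mu\{|l_1|\le\sqrt\Lambda/24\}\ge c_0 .
\end{equation}
Indeed, one of ${\rm Re}\,l_1$, ${\rm Im}\,l_1$ has variance at least
$\Lambda/2$, hence density at most $\sqrt{2/\Lambda}$. This gives the first
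inequality. For the second, note that $l_1$ is distributed as $T'X'$, where
$X'$ is an isotropic log-concave vector in $\RR$ or $\RR^2$ and $T'$ is a real
linear map of norm at most $\sqrt\Lambda$. Since $\PP\{|X'|\le2\}\ge1/2$, the
supremum of the density of $X'$ is at least $1/(8\pi)$. Lemma \ref{ball} now
bounds $\PP\{|X'|\le1/24\}$ from below.

Put $Q=\sqrt{2/c_0}$ and $\kappa_0=40+4\log(Q\sqrt e)$. If
$\kappa(\mu)\le\kappa_0$, take $f=l_1$. Then $N_f(2)\le\log6$, and
$\osc_\mu(f)\ge c_0\log4$ by (\ref{lin}), which suffices.

If $\kappa(\mu)>\kappa_0$, then $\lambda<\Lambda$ and $\zeta_1\perp\zeta_2$.
Let $\gamma=\sqrt\Lambda/72$, and let $m$ be the largest integer with
$\gamma^m\ge Q\sqrt\lambda$. Since $\log(e/\lambda)\ge\kappa_0$, we have
$$
\log\frac1{Q\sqrt\lambda}\ge\frac14\log\frac e\lambda,\qquad
\log\frac1\gamma\le5\log\frac e\Lambda ,
$$
so that $m\ge\kappa(\mu)/40\ge1$. Define
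$$
f=l_2+(l_1/3)^m .
$$
On $B_c(0,2)$ we have $|f|\le4$. On the line $\CC\zeta_2$ the function $f$ is
affine with slope 1, so $\sup_{B_c(0,1/2)}|f|\ge1/2$. Hence
$N_f(2)\le\log8<3$.

By Chebyshev's inequality, $|l_2|\le Q\sqrt\lambda\le\gamma^m$ outside a set
of measure at most $c_0/2$. Together with (\ref{lin}), this gives two sets of
measure at least $c_0/2$, on which respectively $|f|\le2\gamma^m$ and
$|f|\ge(4^m-1)\gamma^m$. As $(4^m-1)/2\ge(3/2)^m$, we obtain
$\osc_\mu(f)\ge cm\ge c\,\kappa(\mu)$.

\medskip
{\bf(b)} Let $a=1-4\eps$ and
$$
V=\{(rx_1,rx_2)\in\RR^2:\ |x_1-a|\le\eps^2,\ |x_2|\le\sqrt\eps\}.
$$
Here $r^2(x_1^2+x_2^2)\le(1+3\eps)(1-4\eps)<1$, so $V\subset B_c(0,1)$. For
the uniform measure, $\lambda=r^2\eps^4/3$ and $\Lambda=r^2\eps/3$, whence
$\kappa(\mu)\le4$. The functions
$$
\phi_1(w)=\frac{w_1-a}{1-aw_1},\qquad\phi_2(w)=\frac{\sqrt{1-a^2}\,w_2}{1-aw_1}
$$
satisfy $|\phi_1|^2+|\phi_2|^2<1$ in the unit ball of $\CC^2$. Put
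$$
m=\lfloor\log_{10}(1/\eps)\rfloor\ge2,\quad j=\lfloor1/\eps\rfloor,\quad
g=\phi_1+\tfrac12\phi_2^m,\quad f(z)=g(z/r)^j .
$$
Then $|g|\le|\phi_1|+\frac12(1-|\phi_1|^2)\le1$ and $|f(0)|=a^j\ge e^{-5}$, so
$N_f(r)\le5$.

For $rx\in V$, both $1-a^2$ and $1-ax_1$ lie in $[7\eps,8\eps]$. Consequently
$$
|\phi_1(x)|\le\frac\eps7\le\frac{10^{-m}}7,\qquad
0.33\,\frac{|x_2|}{\sqrt\eps}\le|\phi_2(x)|\le0.41\,\frac{|x_2|}{\sqrt\eps}.
$$
If $|x_2|\le\frac15\sqrt\eps$, then $|\phi_2|\le1/10$ and $|g|\le10^{-m}$. If
$|x_2|\ge\frac45\sqrt\eps$, then $|\phi_2|\ge1/4$ and
$|g|\ge(3/2)^m10^{-m}$. Each of these two parts of $V$ has measure $1/5$.
Therefore
$\osc_\mu(f)\ge\frac15jm\log\frac32\ge c\,\eps^{-1}\log(e/\eps)$.\qquad$\Box$

\section{Concluding Remarks.}

The argument for the second term in (\ref{defD}) uses only the
plurisubharmonicity of $\log|f|$; finiteness of the median follows from
Proposition \ref{global}. Taking (\ref{nolog}) into account, we have thus
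proved the following.

\begin{Th}\label{psh}
Let $u$ be plurisubharmonic in $B_c(0,r)$ with
$N:=\sup_{B_c(0,r)}u-\sup_{B_c(0,1/2)}u\in(0,\infty)$, and let $\lambda>0$.
Then (\ref{distr}) and Corollaries \ref{c1} and \ref{c2} hold for $e^u$ in
place of $|f|$, with $D=A\eps^{-1}\log(e/\eps)\,\kappa(\mu)N$. If
$\Lambda\le(\eps/4)^{16}$, the factor $\log(e/\eps)$ can be omitted.
\end{Th}

This covers norms of holomorphic maps into Banach spaces. The inner radius
$1/2$ is a matter of convenience: by the three circles theorem,
$N\le\frac{\log2r}{\log r}\,(\sup_{B_c(0,r)}u-\sup_{B_c(0,1)}u)$.

\medskip
{\bf Examples.} (a) Suppose that $\Lambda/\lambda\le n^{1-\theta}$ for some
$0<\theta\le1$. Since $n\le1/\lambda$, we get $\Lambda\le\lambda^\theta$ and
$\kappa(\mu)\le1/\theta$. So the estimates in terms of $N_f(r)$ are
dimension-free even when the condition number of the covariance matrix grows
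almost linearly with $n$.

(b) Let $V\subset\RR^n\cap B_c(0,1)$ be an intersection of balls of radius
$R\ge1$. By Blaschke's rolling theorem, this includes the bodies with
principal curvatures at least $1/R$ considered in [NSV2]. For the uniform
measure $\mu$ on $V$,
$$
\kappa(\mu)\le C\log(eR).
$$
To see this, note that for $x,y\in V$ the ball with center $(x+y)/2$ and
radius $|x-y|^2/(8R)$ lies in $V$. If $E,F\subset V$ are compact sets at
distance at least $t$, it follows that
$\frac12(E+F)+\frac{t^2}{8R}V\subset V$. As in [GM2], the Brunn--Minkowski
inequality gives $\mu(E)\mu(F)\le e^{-nt^2/(4R)}$. Applied to parts of $V$ cut
off by parallel half-spaces, this yields $\Lambda\le CR/n$. On the other hand,
$V$ contains a ball of radius $({\rm diam}\,V)^2/(8R)\ge\Lambda/(8R)$, while
its least width is at most $2(n+1)\sqrt\lambda$ by [KLS, Th.~4.1]. Hence
$\lambda\ge c(\Lambda/R)^4$, and the claim follows.

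(c) For the uniform measure on the cylinder
$\{|x_1|\le\frac12,\ x_2^2+\dots+x_n^2\le\frac14\}$, $n\ge2$, we have
$\Lambda=1/12$ and $\lambda=1/(4n+4)$. Thus $\kappa(\mu)$ has order $\log n$.
By Theorem \ref{sharp}, there is no dimension-free estimate in terms of
$N_f(r)$ on these bodies, although the ratio of their circumradius to their
inradius is only $\sqrt2$.

\end{document}
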